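\documentclass[11pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Leq}{\stackrel{\mathcal{L}}{=}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Short Proof of Smoothness and Decay for\\
the Limiting Quicksort Density\\}
\vspace{4ex}
{\sl ABSTRACT}
\end{center}

\begin{small}
Fill and Janson proved that the limit law of the number of comparisons made by
{\tt Quicksort} has an infinitely differentiable density~$f$, all of whose
derivatives decay faster than any power. We give a short, self-contained proof.
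Its main step shows that the characteristic function decays exponentially, by
applying the Cauchy--Schwarz inequality at the first point where the bound would
fail. No oscillatory integral estimate, iteration on the exponent, or complex
analysis is needed. We also recover the positivity of~$f$, and improve their bounds
on $f$ and $|f'|$ from $16$ and $2466$ to $9$ and $200$.
\smallskip
\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 68W40;
secondary 68P10, 60E05, 60E10.
\medskip
\par\noindent
{\em Key words and phrases.\/} {\tt Quicksort}, density, characteristic function,
distributional fixed point, exponential decay, Schwartz function.
\medskip
\par\noindent
\end{small}

\section{Introduction and summary}

Hoare's algorithm {\tt Quicksort}~\cite{Hoare} sorts $n$ distinct numbers by
comparing a randomly chosen one with all the rest, and then treating the smaller
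ones and the larger ones in the same way. Write $X_n$ for the total number of
comparisons. By the work of R\'egnier~\cite{Reg} and R\"osler~\cite{Roesler},
$(X_n-\EE X_n)/n$ converges in law to a random variable~$Y$ with
\begin{equation}\label{moments}
\EE Y=0,\qquad \sigma^2:=\Var\,Y=7-\tfrac23\pi^2=0.4202\ldots
\end{equation}
and
\begin{equation}\label{fix}
Y\Leq UY+(1-U)Z+g(U).
\end{equation}
Here $\Leq$ means that the two sides have the same law; $U$, $Y$, $Z$ are
independent; $U$ is uniform on $(0,1)$; $Z$ is a copy of~$Y$; and
$$
g(u):=1+2u\ln u+2(1-u)\ln(1-u).
$$
Since $1-2\ln2\le g\le1$, we have $|g|\le1$. The facts \eqref{moments}
and~\eqref{fix} are all that we shall assume about~$Y$.

The existence of a density~$f$ for~$Y$ is due to Tan and
Hadjicostas~\cite{TanH}. Fill and Janson~\cite[Theorem~3.1]{FJ} showed that $f$
can be taken infinitely differentiable, with every derivative decaying faster than
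any power. The purpose of this note is to give a simpler proof of their theorem,
which appears below as Theorem~\ref{T:smooth}.

The difficulty lies in showing that the characteristic function~$\phi$ of~$Y$
decays rapidly, and we know of three earlier ways to do this. Fill and Janson
obtain $|\phi(t)|\le2|t|^{-1/2}$ by van der Corput's method, and then raise the
exponent repeatedly, using one lemma for exponents below~$1$ and another for
exponents above~$1$. Leckey~\cite{Leckey} treats a large class of fixed-point
equations. Following Liu~\cite{Liu}, he shows first that $\phi(t)\to0$ and next
that $\phi$ decays like some power, after which he too raises the exponent
repeatedly. Zacharovas~\cite{Zach} proves the stronger result that $\phi$ decays
exponentially. He studies the Laplace transform of $\phi(t)e^{2it\ln t}$ through a
differential--difference equation, bounds all its derivatives, continues it
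analytically, and shifts the contour in the inversion formula.

In Section~\ref{chf} we prove exponential decay directly, in a few lines of
calculus (Theorem~\ref{T:phi}). This is the new part of the argument. In
Section~\ref{density}, Fourier inversion makes every derivative of~$f$ bounded,
and Taylor's formula transfers decay from the tail probabilities of~$Y$ to these
derivatives. That completes the proof of the main theorem. The numerical bounds
(Theorem~\ref{T:maxf}) and the positivity of~$f$ (Section~\ref{positive}) are
supplements, which the main proof does not use.

\begin{remark}
(a) Our starting point, the bound on $|\phi|$ obtained by conditioning on~$U$, is
also used in~\cite{FJ}. Multiplying $\phi$ by $e^{-c|t|}$ is known to preserve the
equation for~$\phi$; this accounts for the Cauchy components of the solutions
to~\eqref{fix} found in~\cite{FJfix}. Comparison of a Fourier transform with an
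exponential suited to the equation is also a familiar device in kinetic theory;
see, for example, \cite{CCT,FPTT}.

(b) The use of Taylor's formula in Section~\ref{density} is the classical proof of
Landau's inequality~\cite{Landau}. Fill and Janson apply an inequality of this
kind to~$\phi$, and then use the invariance of the Schwartz class under the Fourier
transform. We apply it to the tails of the distribution function instead, as Fill
and Hung~\cite{FH} do in their study of the fine asymptotics of~$f$.

(c) The proof in~\cite{FJ} quotes R\"osler's theorem~\cite{Roesler} that
$\EE e^{\lambda Y}<\infty$ for all real~$\lambda$. We need much less, and prove it
in Lemma~\ref{L:tail} by a variant of R\"osler's $L^2$ contraction argument.
A reader who grants his theorem may skip that lemma.
\end{remark}

\section{Decay of the limiting Quicksort characteristic function}\label{chf}

Let $\phi(t):=\EE e^{itY}$. We have $|\phi|\le1$, and
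$|\phi(t)|^2=1-\sigma^2t^2+o(t^2)$ as $t\to0$. Hence
$\int_0^1|\phi(s)|^2\,ds<1$, and we can fix $\eta>0$ so small that
\begin{equation}\label{eta}
\int_0^1e^{2\eta s}\,|\phi(s)|^2\,ds<1.
\end{equation}

\begin{theorem}\label{T:phi}
If $\eta>0$ satisfies~\eqref{eta}, then
$$
|\phi(t)|<e^{-\eta|t|}\qquad\text{whenever }|t|\ge1.
$$
\end{theorem}

\begin{proof}
Since $|\phi|$ is even, we consider only $t>0$. Conditioning on~$U$
in~\eqref{fix} gives
$$
\phi(t)=\int_0^1\phi(ut)\,\phi((1-u)t)\,e^{itg(u)}\,du.
$$
Put $\psi(t):=e^{\eta t}|\phi(t)|$. Take absolute values, multiply by
$e^{\eta t}=e^{\eta ut}e^{\eta(1-u)t}$, and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{key}
\psi(t)\le\int_0^1\psi(ut)\,\psi((1-u)t)\,du
\le\int_0^1\psi(ut)^2\,du=\frac1t\int_0^t\psi(s)^2\,ds.
\end{equation}
Suppose that $\psi(t)\ge1$ for some $t\ge1$. By continuity there is a least
such~$t$. Then $\psi<1$ on $[1,t)$, so \eqref{key} and~\eqref{eta} give
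$$
t\le t\,\psi(t)\le\int_0^1\psi(s)^2\,ds+\int_1^t\psi(s)^2\,ds<1+(t-1)=t,
$$
a contradiction.
\end{proof}

\begin{remark}
The form of~$g$ played no part, and all that we needed from~\eqref{moments} was
that $|\phi|$ is not identically~$1$ on $[0,1]$. In this generality exponential
decay is the best possible: the Cauchy law, with characteristic function
$e^{-|t|}$, solves~\eqref{fix} when $g$ is replaced by~$0$.
\end{remark}

\section{Smoothness and decay of the density~$f$}\label{density}

By Theorem~\ref{T:phi}, $t^k\phi(t)$ is integrable for every integer $k\ge0$. The
Fourier inversion theorem \cite[Theorem~XV.3.3]{Feller} says that a law with
integrable characteristic function~$\phi$ has the density
\begin{equation}\label{inv}
f(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{-itx}\phi(t)\,dt.
\end{equation}
We may differentiate under the integral sign any number of times. Thus $f$ is
infinitely differentiable, and
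\begin{equation}\label{Mk}
M_k:=\sup_x|f^{(k)}(x)|\le\frac1\pi\int_0^\infty t^k|\phi(t)|\,dt
\le\frac1\pi\Bigl(1+\frac{k!}{\eta^{k+1}}\Bigr).
\end{equation}
To pass from boundedness to decay we need a crude tail estimate.

\begin{lemma}\label{L:tail}
For every integer $n\ge0$ we have $\PP(|Y|>n+1)\le(2/3)^n\sigma^2$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, it is enough to find a pair $(A_n,B_n)$ with
$$
Y\Leq A_n+B_n,\qquad |A_n|\le n,\qquad \EE B_n=0,\qquad
\EE B_n^2=(2/3)^n\sigma^2.
$$
Start with $(A_0,B_0):=(0,Y)$. Given $(A_n,B_n)$, take a copy $(A_n',B_n')$ and a
uniform~$U$, with the two pairs and~$U$ independent, and set
$$
A_{n+1}:=UA_n+(1-U)A_n'+g(U),\qquad B_{n+1}:=UB_n+(1-U)B_n'.
$$
The new pair has the required properties, by~\eqref{fix}, $|g|\le1$, and
$\EE U^2=\EE(1-U)^2=1/3$.
\end{proof}

\begin{theorem}[Fill and Janson]\label{T:smooth}
The law of~$Y$ has an infinitely differentiable density~$f$, and
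$$
\sup_{x\in\RR}\,(1+|x|)^p\,|f^{(k)}(x)|<\infty
$$
for all real $p\ge0$ and all integers $k\ge0$.
\end{theorem}

\begin{proof}
Let $G(x)$ be either $\PP(Y>x)$ or $\PP(Y<-x)$, so that
$|G^{(k+1)}(x)|$ equals $|f^{(k)}(x)|$ or $|f^{(k)}(-x)|$, respectively. In view
of~\eqref{Mk}, it suffices to show for each $k\ge0$ that
\begin{equation}\label{claim}
G^{(k)}(x)=O(x^{-p})\quad\text{as $x\to\infty$, for every $p>0$.}
\end{equation}
For $k=0$ this follows from Lemma~\ref{L:tail}. Assume it for some~$k$. For
$h>0$, Taylor's formula for $G^{(k)}(x+h)$ gives
$$
|G^{(k+1)}(x)|\le\frac{|G^{(k)}(x)|+|G^{(k)}(x+h)|}{h}+\frac h2\,M_{k+1}.
$$
Choose $h=x^{-p}$ and use~\eqref{claim} with exponent~$2p$. Both terms on the right
are then $O(x^{-p})$, which proves~\eqref{claim} for $k+1$.
\end{proof}

The proof of the main theorem is now complete. To turn it into numerical bounds,
we have only to exhibit a value of~$\eta$ satisfying~\eqref{eta}.

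\begin{theorem}\label{T:maxf}
One may take $\eta=1/25$. Consequently $M_k\le(1+25^{k+1}k!)/\pi$ for all $k\ge0$,
and in particular $\max f<9$ and $\max|f'|<200$.
\end{theorem}

\begin{proof}
We first bound $m:=\EE Y^4$, which is finite by Lemma~\ref{L:tail}. Write the right
side of~\eqref{fix} as $W+V$, where $W:=UY+(1-U)Z$ and $V:=g(U)$. Then
$$
\EE(W\mid U)=0,\qquad \EE(W^2\mid U)\le\sigma^2,\qquad
\EE W^2=\tfrac23\sigma^2,\qquad \EE W^4=\tfrac25m+\tfrac15\sigma^4.
$$
It follows that $\EE V^4\le\EE V^2=\sigma^2-\EE W^2=\sigma^2/3$, that
$\EE W^2V^2\le\sigma^4/3$, and that $\EE WV^3=0$. Expanding $(W+V)^4$ and using
$4W^3V\le\frac12W^4+8W^2V^2$, we find
$$
m\le\tfrac32\,\EE W^4+14\,\EE W^2V^2+\EE V^4
\le\tfrac35m+5\sigma^4+\tfrac13\sigma^2.
$$
Since $0.42<\sigma^2<0.43$, this gives $m<3$. The inequality
$\cos x\le1-x^2/2+x^4/24$ now yields
$$
|\phi(s)|^2=\EE\cos\bigl(s(Y-Z)\bigr)
\le1-\sigma^2s^2+\frac{2m+6\sigma^4}{24}\,s^4
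\le1-0.42\,s^2+0.3\,s^4.
$$
Hence $\int_0^1|\phi(s)|^2\,ds\le0.92<e^{-0.08}$, so \eqref{eta} holds with
$\eta=0.04$. The remaining assertions follow from~\eqref{Mk}.
\end{proof}

\begin{remark}
For comparison, the bounds in~\cite{FJ} are $\max f<16$ and $\max|f'|<2466$, and
the bound on~$M_k$ derived from that paper in~\cite{FH} is $2^{k^2+10k+17}$. No
numerical rate of exponential decay is given in~\cite{Zach}. We have made no
attempt to optimize~$\eta$.
\end{remark}

\section{Positivity of the density~$f$}\label{positive}

Fill and Janson also showed that $f$ vanishes nowhere. This too follows quickly
from Theorem~\ref{T:phi}, using their integral expression for~$f$ and the
observation of Zacharovas~\cite{Zach} that exponential decay of~$\phi$ isolates the
zeros of~$f$.

\begin{corollary}\label{C:positive}
We have $f(x)>0$ for every real~$x$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:phi}, the integral in~\eqref{inv} is analytic in the strip
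$|\operatorname{Im}x|<\eta$. As $f$ is not identically zero, it has at most
countably many real zeros. Define
$$
K(x):=\int_0^1\!\int_{\RR}f(z)\,
f\Bigl(\frac{x-g(u)-(1-u)z}{u}\Bigr)\,dz\,\frac{du}{u}.
$$
For fixed $x$ and~$u$ the integrand is positive for all but countably many~$z$, so
$K(x)>0$. Conditioning on $U$ and~$Z$ in~\eqref{fix} shows that $K$ is a density
for~$Y$, so $K=f$ almost everywhere. Given~$x$, choose $x_n\to x$ with
$K(x_n)=f(x_n)$. By the continuity of~$f$ and Fatou's lemma,
$$
f(x)=\lim_{n\to\infty}K(x_n)\ge K(x)>0.\qedhere
$$
\end{proof}

\end{document}
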